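\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tC}{\widetilde{C}}

\title[Genus of invariant curves]{A short proof of the genus bound for
invariant curves of birational surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diller, Jackson and Sommese proved that a connected curve invariant under an
algebraically stable birational surface map of dynamical degree greater than
one has arithmetic genus at most one. We give a short proof that treats all
compact K\"ahler surfaces at once, using neither the classification of
surfaces nor that of their birational maps. In genus one, the same argument
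produces the invariant meromorphic two form directly.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A compact Riemann surface with a self-map of degree larger than one is a sphere
or a torus. The reason is that pulling back multiplies the degree of the
canonical class by the degree of the map, while the ramification formula
forbids that class to grow. A similar tension limits the curves that a
birational map of a surface can preserve, and the purpose of this paper is to
exploit it as directly as possible.

Let $f:X\dashrightarrow X$ be a birational map of a smooth complex projective
surface or, more generally, a bimeromorphic map of a compact K\"ahler surface.
We say `birational' in both cases. A reduced curve $C\subset X$, possibly
singular and reducible, is \emph{invariant} if $f$ permutes its irreducible
components without collapsing any of them. The map is \emph{algebraically
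stable} if $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$ for all $n\geq1$. Its
\emph{dynamical degree} $\lambda(f)$ is then the spectral radius of $f^*$. The
following result is due to Diller, Jackson and Sommese
\cite[Theorems 1.1 and 3.6]{DJS}.

\begin{thm}
\label{mainthm}
Suppose that $f$ is an algebraically stable birational self-map of a compact
K\"ahler surface and that $\lambda(f)>1$. Then every connected invariant curve
has arithmetic genus at most one.
\end{thm}

The natural object to study is the adjoint class $K_X+C$. This idea goes back
to Castelnuovo, who applied it to irreducible plane curves of \emph{geometric}
genus at least two; see Blanc, Pan and Vust \cite{BPV1}, \cite[\S2.1]{BPV2}.
That method begins by resolving the singularities of the curve, so it says
nothing about arithmetic genus. The only proof of Theorem \ref{mainthm} that we
know of is the original one. We keep its first two intermediate statements,
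namely that singular points of $C$ are not indeterminate and that pulling back
does not increase $K_X+C$. We also keep its aim of bounding $h^0(K_X+C)$. What
we remove are the three substantial ingredients of its proof.

\begin{itemize}
\item Singular points are handled in \cite{DJS} by factoring a high iterate of
$f$ into blowups and tracking multiplicities of exceptional divisors. We
compare the dimensions of two vector spaces instead (Lemma \ref{singlem}).
\item The adjoint class is controlled there by results of Diller and Favre
\cite{DF}: normalized iterates of a K\"ahler class converge to nef classes
$\theta^\pm$, and $\theta^+\cdot\theta^->0$. We need only an arbitrary
eigenvector of $f^*$ with eigenvalue outside the unit circle
(Lemma \ref{boundedlem}).
\item Irrational surfaces are reduced there, by way of \cite{DF} and the
Enriques--Kodaira classification, to tori, K3 surfaces and Enriques surfaces,
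which are then examined in turn. We replace all of this by one observation
about holomorphic one forms (Lemma \ref{oneformlem}).
\end{itemize}

Apart from textbook geometry, the only result we quote is the usual geometric
reformulation of algebraic stability. The argument also leads quickly to the
companion result \cite[Theorem 1.2]{DJS}, without the theorem of Bedford and
Diller \cite{BD} on which the original proof depends.

\begin{thm}
\label{mainthm2}
In the situation of Theorem \ref{mainthm}, suppose that $X$ is projective and
that $C$ is a connected invariant curve of genus one. After a sequence of
blowdowns that preserves all of these hypotheses, there is a meromorphic two
form $\eta$ with divisor $-C$, and $f^*\eta=c\eta$. Here $c$ is the scalar by
which the automorphism $f|_C$ acts on the line $H^0(C,K_C)$.
\end{thm}

\noindent
The hypothesis $\lambda(f)>1$ is not repeated in \cite[Theorem 1.2]{DJS}, but
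it is a standing assumption in the section where that theorem is proved.

Section \ref{background} fixes notation and proves the one lemma we need about
the action of $f$ on cohomology. Theorem \ref{mainthm} is proved in Section
\ref{curves} and Theorem \ref{mainthm2} in Section \ref{elliptic}.

\section{Background}
\label{background}

\subsection{Surfaces and curves}
Let $X$ be a connected compact K\"ahler surface. We use the same symbol for a
divisor or line bundle and for its class in the complex vector space
$H^{1,1}(X)$. For divisors, $D\leq D'$ means that $D'-D$ is effective. The
K\"ahler classes span $H^{1,1}(X)$, and each has positive intersection with
every non-zero effective divisor. Besides Serre duality, we use two standard
theorems (see \cite{BHPV}).
\begin{itemize}
\item \emph{Hodge decomposition.} Holomorphic one forms are closed, and
together with their conjugates they span $H^1(X,\C)$. The natural map
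$H^1(X,\C)\to H^1(X,\cO_X)$ is onto.
\item \emph{Hodge index theorem.} The Hermitian form $\alpha\cdot\bar\beta$ on
$H^{1,1}(X)$ has signature $(1,h^{1,1}-1)$. So there is no two dimensional
subspace on which it is non-negative.
\end{itemize}
If $\sigma$ blows down a $(-1)$-curve $E$, then
$\sigma^*\sigma_*\alpha=\alpha+(\alpha\cdot E)E$, and hence
\begin{equation}
\label{blowdown}
\sigma_*\alpha\cdot\sigma_*\beta
=\alpha\cdot\beta+(\alpha\cdot E)(\beta\cdot E).
\end{equation}

Curves are always compact and reduced. The (arithmetic) \emph{genus} of a
connected curve $C$ is $g(C)=h^1(\cO_C)$, and it satisfies the genus formula
$2g(C)-2=C\cdot(K_X+C)$. Let $\nu:\tC\to C$ be the normalization of a curve
$C$. For $p\in C$, write $\cO_p$ for the local ring of $C$ at $p$, and
$\tO_p\supset\cO_p$ for the ring of germs of holomorphic functions on $\tC$
along the finite set $\nu^{-1}(p)$. The number
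$$
\delta(p)=\dim_\C\tO_p/\cO_p
$$
is finite, and it is positive exactly when $C$ is singular at $p$.

\subsection{Birational maps}
A birational map $f:X\dashrightarrow X$ is holomorphic off a finite
indeterminacy set $I(f)$. For an irreducible curve $E$, let $f(E)$ be the
closure of $f(E-I(f))$. If this is a point, we say that $f$ \emph{collapses}
$E$. The points obtained in this way are those of $I(f^{-1})$. If $E$ is not
collapsed, then $f$ is biholomorphic near a general point of $E$, and
$f^{-1}(f(E))=E$.

Write $f=\pi_2\circ\pi_1^{-1}$, where $\pi_1,\pi_2:\Gamma\to X$ are
compositions of blowdowns. Then $f^*=\pi_{1*}\pi_2^*$ is a real operator on
$H^{1,1}(X)$. On divisors, the same formula amounts to pulling back local
equations over $X-I(f)$, so it preserves effectivity. Let $R(f)$ be the
effective divisor defined off $I(f)$ by the Jacobian determinant of $f$. Then
\begin{align}
K_X&=f^*K_X+R(f), \label{ramification}\\
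f^*\alpha\cdot\beta&=\alpha\cdot(f^{-1})^*\beta, \label{adjoint}\\
f^*\alpha\cdot f^*\bar\alpha&\geq\alpha\cdot\bar\alpha. \label{increase}
\end{align}
The first two are the ramification and projection formulas. The third, familiar
from \cite{DF}, holds because $\pi_2^*$ preserves intersections and
\eqref{blowdown} applies to each factor of $\pi_1$.

\subsection{Stability and bounded classes}
For $n\in\Z$ we abbreviate $(f^n)^*$ to $f^{n*}$. By \cite[Theorem 1.14]{DF},
$f$ is algebraically stable if and only if
\begin{equation}
\label{stable}
\text{no iterate $f^n$, $n\geq1$, collapses a curve to a point of $I(f)$.}
\end{equation}
For projective $X$, the same criterion holds if stability is defined using
$\mathrm{Pic}(X)$. By \eqref{adjoint}, stability passes from $f$ to $f^{-1}$.

Call a class $\beta\in H^{1,1}(X)$ \emph{bounded} if the set
$\{f^{n*}\beta:n\in\Z\}$ is bounded. Playing an expanded class against the
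Hodge index theorem is a standard device in surface dynamics \cite{Can,DF}. We
use it in the following form.

\begin{lem}
\label{boundedlem}
If $f$ is algebraically stable and $\lambda(f)>1$, then every non-zero real
bounded class $\beta$ satisfies $\beta^2<0$.
\end{lem}

\begin{proof}
Choose $\theta\neq0$ and $t\in\C$ with $f^*\theta=t\theta$ and $|t|>1$. By
\eqref{increase} we have
$|t|^2\,\theta\cdot\bar\theta\geq\theta\cdot\bar\theta$, so
$\theta\cdot\bar\theta\geq0$. By stability and \eqref{adjoint},
$$
t^n\,\theta\cdot\beta=\theta\cdot(f^{-n})^*\beta\qquad(n\geq1).
$$
The right side is bounded, so $\theta\cdot\beta=0$. Since $\beta$ is bounded
and $\theta$ is not, the two classes span a plane. If $\beta^2\geq0$, the
Hermitian form is non-negative on this plane, contrary to the Hodge index
theorem.
\end{proof}

\section{Invariant curves}
\label{curves}

From now on $f$ is algebraically stable, $\lambda(f)>1$, and $C$ is an
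invariant curve, not necessarily connected. The restriction of $f$ to $C$ is
bimeromorphic, so it lifts to an automorphism $\phi$ of $\tC$. We have
$\nu(\phi(x))=f(\nu(x))$ whenever $\nu(x)\notin I(f)$.

\begin{lem}
\label{singlem}
No iterate $f^n$, $n\in\Z$, collapses a curve to a singular point of $C$.
\end{lem}

As in \cite[Theorem 3.1]{DJS}, we follow an offending point until its orbit
closes up. Our observation is that $\delta$ never decreases along the way, and
that it stays the same only where $f$ is locally invertible.

\begin{proof}
First let $p\notin I(f)$ be any singular point of $C$, and set $q=f(p)$. The
automorphism $\phi$ takes $\nu^{-1}(p)$ injectively into $\nu^{-1}(q)$, so
$\phi^*:\tO_q\to\tO_p$ is onto. Since $f$ is holomorphic at $p$, we also have
$\phi^*\cO_q\subset\cO_p$. Therefore
\begin{equation}
\label{delta}
\delta(q)\ \geq\ \dim\tO_p/\phi^*\cO_q\ \geq\ \delta(p)\ >\ 0.
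\end{equation}
Suppose that $\delta(q)=\delta(p)$. Then $\phi^*\cO_q=\cO_p$. That is, each
holomorphic germ on $X$ at $p$ can be written $a\circ f+b$, where $a$ is
holomorphic at $q$ and $b$ vanishes on $C$. Because $C$ is singular at $p$, we
have $db(p)=0$. Hence every cotangent vector at $p$ is pulled back from $q$,
and $f$ is a local biholomorphism at $p$.

Now let $S$ be the finite set of singular points of $C$ having the form
$f^n(E)$, with $n\geq1$ and $E$ an irreducible curve. By \eqref{stable}, $S$
avoids $I(f)$, and by \eqref{delta}, $f(S)\subset S$. So if $S$ is not empty,
it contains a periodic cycle. By \eqref{delta} again, $\delta$ is constant on
the cycle, and so $f$ is a local biholomorphism at each of its points. It
follows that every $f^{-n}$ is holomorphic at every point of the cycle. But
such a point is $f^n(E)$ for some $n$ and $E$, and then the identity map
$f^{-n}\circ f^n$ collapses $E$. Thus $S$ is empty. The same argument applied
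to $f^{-1}$ covers negative $n$.
\end{proof}

\begin{cor}
\label{ineqcor}
For all $n\in\Z$ we have $f^{n*}C\leq C+R(f^n)$.
\end{cor}

\begin{proof}
Let $E$ be an irreducible curve occurring in $f^{n*}C$ with multiplicity
$k\geq1$, so that $f^n(E)\subset C$. If $f^n$ does not collapse $E$, then $E$
is a component of $C$ and $k=1$. Otherwise $f^n(E)$ is a smooth point of $C$,
by Lemma \ref{singlem}. Center coordinates $(x,y)$ there with $C=\{x=0\}$, and
take coordinates $(z,w)$ at a general point of $E$ with $E=\{z=0\}$. Then
$f^n(z,w)=(z^ku,zv)$ with $u,v$ holomorphic. The Jacobian determinant is
$$
z^k\bigl((ku+zu_z)v_w-u_w(v+zv_z)\bigr),
$$
so $E$ occurs in $R(f^n)$ with multiplicity at least $k$.
\end{proof}

\begin{cor}
\label{adjointcor}
If $Z$ is the divisor of a non-zero holomorphic section of $K_X+C$, then every
non-zero effective divisor $D$ supported on $Z$ is bounded and satisfies
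$D^2<0$. Consequently $h^0(K_X+C)\leq1$.
\end{cor}

\begin{proof}
By \eqref{ramification}, the class of $Z-f^{n*}Z$ is that of
$C+R(f^n)-f^{n*}C$, which is effective by Corollary \ref{ineqcor}. Choose $m$
with $D\leq mZ$. For every K\"ahler class $\kappa$ and every $n\in\Z$,
$$
0\leq\kappa\cdot f^{n*}D\leq m\,\kappa\cdot f^{n*}Z\leq m\,\kappa\cdot Z.
$$
Since K\"ahler classes span $H^{1,1}(X)$, the class of $D$ is bounded. Lemma
\ref{boundedlem} gives $D^2<0$.

Suppose there were two independent sections. Removing the common part of their
divisors would leave non-zero, linearly equivalent effective divisors $D,D'$
with no common component. Then $D^2=D\cdot D'\geq0$, a contradiction.
\end{proof}

When $H^1(X,\cO_X)=0$, for instance when $X$ is rational, this is all that is
needed. The next lemma takes care of every other surface.

\begin{lem}
\label{oneformlem}
Every holomorphic one form $\alpha$ on $X$ satisfies $\nu^*\alpha=0$.
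\end{lem}

\begin{proof}
Holomorphic forms extend across finite sets, so $f^*$ acts invertibly on
$V=H^0(X,\Omega^1_X)$. On the quotient $\nu^*V$ it induces $\phi^*$, which
preserves the positive definite form $\int_{\tC}i\,\omega\wedge\bar\omega$. So
if $\nu^*V\neq0$, then $f^*:V\to V$ has an eigenvalue $t$ with $|t|=1$. Let
$\alpha\in V$ be a corresponding eigenvector, and let $\beta$ be the real class
of $i\,\alpha\wedge\bar\alpha$. Then $\beta^2=0$, and $\beta\neq0$ because
$\beta\cdot\kappa>0$ for K\"ahler $\kappa$. Given $n\in\Z$, write
$f^n=\pi_2\circ\pi_1^{-1}$. From $\pi_2^*\alpha=t^n\pi_1^*\alpha$ we get
$\pi_2^*\beta=\pi_1^*\beta$, and hence $f^{n*}\beta=\beta$. This contradicts
Lemma \ref{boundedlem}.
\end{proof}

Theorem \ref{mainthm} is the connected case of the following statement.

\begin{thm}
\label{main}
Every invariant curve $C$ satisfies $h^1(\cO_C)\leq h^0(K_X+C)\leq1$.
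\end{thm}

\begin{proof}
Consider the commutative square
$$
\begin{array}{ccc}
H^1(X,\C)&\longrightarrow&H^1(C,\C)\\
\downarrow&&\downarrow\\
H^1(X,\cO_X)&\longrightarrow&H^1(C,\cO_C).
\end{array}
$$
Any loop in $C$ is homologous to a finite sum of images of smooth paths in
$\tC$. By Lemma \ref{oneformlem}, holomorphic one forms on $X$ and their
conjugates integrate to zero along such paths. So the top arrow is zero. The
left arrow is onto, so the bottom arrow is zero as well. The exact sequence
$$
H^1(X,\cO_X)\to H^1(C,\cO_C)\to H^2(X,\cO_X(-C))
$$
and Serre duality now give $h^1(\cO_C)\leq h^2(\cO_X(-C))=h^0(K_X+C)$. The last
number is at most one by Corollary \ref{adjointcor}.
\end{proof}

\section{Genus one}
\label{elliptic}

Assume now that $X$ is projective and that $C$ is connected with $g(C)=1$. We
find the invariant form first, on $X$ itself, and then blow down the divisor of
the corresponding section of $K_X+C$. The way of locating a $(-1)$-curve in
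this divisor is taken from \cite[Theorem 4.2]{DJS}. By contracting the whole
divisor before checking stability, we avoid following the orbits of its
components.

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Theorem \ref{main} gives $h^0(K_X+C)=1$. So up to scale there is exactly one
meromorphic two form $\eta$ whose divisor is $Z-C$ with $Z$ effective. By
Corollary \ref{ineqcor}, the divisor of $f^{n*}\eta$ is
$$
f^{n*}Z-f^{n*}C+R(f^n)\ \geq\ f^{n*}Z-C.
$$
Uniqueness of $\eta$ therefore implies that $f^*\eta=c\eta$ for some $c\neq0$,
and that
\begin{equation}
\label{zinv}
f^{n*}Z\leq Z\qquad\text{for all }n\in\Z.
\end{equation}

We claim that some composition of blowdowns $\sigma:X\to X'$ contracts exactly
the components of $Z$. Suppose that $\tau:X\to Y$ is a composition of blowdowns
contracting only components of $Z$, and that $Z_Y=\tau_*Z$ and $C_Y=\tau_*C$
satisfy $Z_Y\cdot C_Y\geq0$. The identity is such a map, by the genus formula.
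We have $K_Y=Z_Y-C_Y$. By Corollary \ref{adjointcor}, every non-zero effective
divisor $D$ supported on $Z_Y$ has $D^2=(\tau^*D)^2<0$. So if $Z_Y\neq0$, then
$$
K_Y\cdot Z_Y=Z_Y^2-Z_Y\cdot C_Y<0.
$$
Some component $E$ of $Z_Y$ thus has $K_Y\cdot E<0$ and $E^2<0$, which makes it
a $(-1)$-curve. Put $m=C_Y\cdot E$, so that $Z_Y\cdot E=m-1$. By
\eqref{blowdown}, blowing down $E$ adds $m(m-1)\geq0$ to $Z_Y\cdot C_Y$. Hence
we can continue until $Z_Y=0$, and the claim follows.

On the projective surface $X'$, the divisor of $\eta$ is $-C'$, where
$C'=\sigma_*C$. A connected curve contracted by a composition of blowdowns has
genus zero, so $C'\neq0$. Thus $C'=\sigma(C)$ is a connected curve, and it has
genus one by the genus formula. By \eqref{zinv}, $f$ permutes the components of
$C$ that lie in $Z$. It therefore permutes the others, and $C'$ is invariant
under $f'=\sigma\circ f\circ\sigma^{-1}$.

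The kernel $W$ of $\sigma_*:H^{1,1}(X)\to H^{1,1}(X')$ is spanned by the
components of $Z$. By \eqref{zinv} it is preserved by every $f^{n*}$. Hence
$(f')^{n*}=\sigma_*f^{n*}\sigma^*$ is the operator induced by $f^{n*}$ on
$H^{1,1}(X)/W\cong H^{1,1}(X')$, and $f'$ inherits algebraic stability from
$f$. Since $W$ consists of bounded classes, $\lambda(f')=\lambda(f)$.

It remains to identify $c$. By Lemma \ref{singlem}, both $f$ and $f^{-1}$ are
holomorphic at the singular points of $C$, so $\phi$ descends to an
automorphism $f|_C$ of $C$. The form $\eta$ has a simple pole along at least
one component of $C$. Its Poincar\'e residue is therefore non-zero and spans
$H^0(C,K_C)$, a space of dimension $g(C)=1$. Near a general point of each
component of $C$, the map $f$ is biholomorphic, so pullback commutes with
taking residues. Hence $f|_C$ multiplies the residue of $\eta$ by $c$. The same
reasoning applies to $f'$ and $C'$.
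\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, Berlin, 2004.

\bibitem[BD]{BD}
E.~Bedford and J.~Diller,
\emph{Energy and invariant measures for birational surface maps},
Duke Math. J. \textbf{128} (2005), 331--368.

\bibitem[BPV1]{BPV1}
J.~Blanc, I.~Pan and T.~Vust,
\emph{Sur un th\'eor\`eme de Castelnuovo},
Bull. Braz. Math. Soc. \textbf{39} (2008), 61--80; arXiv:math/0611571.

\bibitem[BPV2]{BPV2}
J.~Blanc, I.~Pan and T.~Vust,
\emph{On birational transformations of pairs in the complex plane},
Geom. Dedicata \textbf{139} (2009), 57--73; arXiv:0804.0933.

\bibitem[Can]{Can}
S.~Cantat,
\emph{Dynamique des automorphismes des surfaces K3},
Acta Math. \textbf{187} (2001), 1--57.

\bibitem[DF]{DF}
J.~Diller and C.~Favre,
\emph{Dynamics of bimeromorphic maps of surfaces},
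Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem[DJS]{DJS}
J.~Diller, D.~Jackson and A.~Sommese,
\emph{Invariant curves for birational surface maps},
Trans. Amer. Math. Soc. \textbf{359} (2007), 2973--2991.
Statement numbers refer to arXiv:math/0505014.

\end{thebibliography}

\end{document}
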